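\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conj}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{\textbf{A direct proof of the density principle for spaces of pseudocontinuable functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Limani and Malman, which goes back to a suggestion of Aleksandrov, says that a backward shift invariant class of bounded functions which is dense in one of the spaces $K^p_\vartheta$, $0<p\leq\infty$, is dense in all of them. Their proof rests on the classification of the backward shift invariant subspaces of $H^p$ in each range of $p$. We give a short proof from textbook facts on Hardy spaces. It uses no description of invariant subspaces, not even Beurling's theorem. One duality argument covers $1\leq p\leq\infty$, and one deformation of a contour covers $0<p<1$.
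\end{abstract}

\section{Introduction.}

Let $m$ be normalized arc length on the boundary $\T$ of the unit disc $\D$, and write $\|u\|_p=(\int |u|^p\,dm)^{1/p}$. We regard the Hardy space $H^p$ as a closed subspace of $L^p=L^p(\T,m)$, and $H^p_0$ stands for $zH^p$. The backward shift is the operator $S^*f=(f-f(0))/z$.

Fix an inner function $\vartheta$. Its boundary spectrum $\sigma(\vartheta)\subseteq\T$ consists of the cluster points of its zeros and the closed support of its singular measure. The formula
\[
Ju=\vartheta\,\conj{z}\,\conj{u}
\]
defines a conjugate-linear involution on functions on $\T$, and $|Ju|=|u|$. For $0<p\leq\infty$, the space of pseudocontinuable functions $K^p_\vartheta$ consists of those $f$ for which
\begin{itemize}
\item[(i)] both $f$ and $Jf$ lie in $H^p$, that is, $f\in H^p\cap\vartheta\conj{H^p_0}$;
\item[(ii)] $f$ continues analytically across $\T\setminus\sigma(\vartheta)$.
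\end{itemize}
When $p\geq1$, the second condition is a well-known consequence of the first (see \cite{CR}). Density in $K^\infty_\vartheta$ always refers to the weak-star topology of $L^\infty$. For constant $\vartheta$ all these spaces are $\{0\}$, so we assume throughout that $\vartheta$ is not constant.

Aleksandrov proved in \cite{Aax} that the functions in $K^2_\vartheta$ which are continuous up to $\T$ form a dense subset. As Limani and Malman point out in \cite{LM}, he later indicated in \cite{Aang} that such a statement can be transferred to other exponents. They formulated this as a general principle and proved it by identifying the closure of the given class in each $H^p$. This calls for four classification theorems: that of Douglas, Shapiro and Shields \cite{DSS} for $1<p<\infty$, Aleksandrov's theorems \cite{A79} for $p=1$ and for $0<p<1$, and, for $p=\infty$, his description of the shift invariant subspaces of the space of Cauchy integrals of $L^1$-functions (see \cite[Chapter 11]{CMR}). The case $0<p<1$ is by far the hardest. Its exposition in \cite{CR} goes through distributions and the atomic decomposition. We know of no other proof of the principle, and our aim is to give one which needs none of these theorems.

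\subsection{Main results.}

The principle is the following statement, which is Theorem 1.1 of \cite{LM}.

\begin{thm}[Limani and Malman]\label{main}
Let $X\subseteq H^\infty$ be a linear manifold with $S^*X\subseteq X$. If $X\cap K^{p_0}_\vartheta$ is dense in $K^{p_0}_\vartheta$ for one exponent $0<p_0\leq\infty$, then $X\cap K^p_\vartheta$ is dense in $K^p_\vartheta$ for every $0<p\leq\infty$.
\end{thm}

We obtain it from two independent results. The first shows that it is enough to approximate the single function $S^*\vartheta$.

\begin{thm}\label{large}
Let $Y\subseteq K^\infty_\vartheta$ be a linear manifold with $S^*Y\subseteq Y$. If $S^*\vartheta$ lies in the $L^s$-closure of $Y$ for some $0<s<\infty$, then $Y$ is dense in $K^p_\vartheta$ for all $1\leq p\leq\infty$.
\end{thm}

The second takes care of the exponents for which duality is not available.

\begin{thm}\label{small}
If $0<p<1$, then $K^2_\vartheta$ is dense in $K^p_\vartheta$.
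\end{thm}

Both statements also follow from the classification theorems above, so the contribution of this note lies in the proofs. These borrow several known ideas. Theorem \ref{large} depends on a mean value property of non-integrable analytic functions, Lemma \ref{mean}. Its first case is Aleksandrov's theorem on the $A$-integral \cite{Aint}, and we prove it by the method of logarithmic determinants found in the work of Matsaev, Ostrovskii and Sodin \cite{MOS, So}. For Theorem \ref{small} we cut along a level set of a maximal function, as in Coifman's atomic decomposition \cite{Co}, and we approximate by rational functions with poles on $\T$, as Aleksandrov does in \cite{A79}. The saving comes from working modulo $K^2_\vartheta$. One level set then suffices, the pieces are ordinary Cauchy integrals, and a suitable choice of the level treats all $p<1$ together, whether or not $1/p$ is an integer.

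Section 2 lists the classical facts that we use and proves two short lemmas. Section 3 contains the proofs of the three theorems, in the order in which they were stated.

\section{Preliminary results.}

\subsection{Classical facts.}

We freely use Jensen's inequality, Smirnov's theorem that $H^r\cap L^p=H^p$ for $r<p$, and the following facts, for which we refer to \cite[Chapters I--III]{Ga}.

\begin{itemize}
\item[(A)] If $\nu$ is a finite complex measure on $\conj{\D}$ and $0<r<1$, then $w\mapsto\int(1-\lambda w)^{-1}d\nu(\lambda)$ belongs to $H^r$, with quasinorm at most $C_r\|\nu\|$. This is the Kolmogorov--Smirnov estimate for functions with positive real part, applied to the four positive parts of $\nu$.

\item[(B)] For $h\in L^1$, put $P_+h(z)=\sum_{k\geq0}\widehat h(k)z^k$ for $|z|<1$, and
\[
P_-h(z)=\sum_{k\geq1}\widehat h(-k)z^{-k}=\frac1{2\pi i}\int_\T\frac{h(\lambda)}{z-\lambda}\,d\lambda,\qquad |z|>1.
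\]
The boundary functions lie in $H^r$ and $\conj{H^r_0}$, respectively, for all $r<1$, and their sum is $h$. The function $\Psi=|P_+h|+|P_-h|$ satisfies $t\,m(\Psi>t)\to0$ as $t\to\infty$ (Kolmogorov). If $h\in L^q$ with $1<q<\infty$, then $\Psi\in L^q$ (M.~Riesz). If $h\in L^\infty$, then $e^{c\Psi}\in L^1$ for some $c>0$ (Zygmund).

\item[(C)] If $g\in H^r$, then $|g|^r$ is majorized in $\D$ by the Poisson integral of its boundary values. The nontangential maximal function of the Poisson integral of an $L^2$-function lies in $L^2$ (Hardy and Littlewood).

\item[(D)] For each $\zeta\in\sigma(\vartheta)$ there are points $\lambda_i\to\zeta$ in $\D$ with $\vartheta(\lambda_i)\to0$.
\end{itemize}

We also record some algebra. For $\lambda\in\D$ and $g\in K^\infty_\vartheta$, direct computation gives
\[
J\,\frac{1-\conj{\vartheta(\lambda)}\vartheta}{1-\conj\lambda z}=\frac{\vartheta-\vartheta(\lambda)}{z-\lambda},
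\qquad
J\,\frac{g-g(\lambda)}{z-\lambda}=\frac{zJg-\conj{g(\lambda)}\vartheta}{1-\conj\lambda z}.
\]
Hence $K^\infty_\vartheta$ contains the three functions
\begin{equation}\label{members}
\frac{1-\conj{\vartheta(\lambda)}\vartheta}{1-\conj\lambda z},\qquad
\frac{\vartheta-\vartheta(\lambda)}{z-\lambda},\qquad
\frac{g-g(\lambda)}{z-\lambda}.
\end{equation}
In the orthogonal decomposition $L^2=\conj{H^2_0}\oplus K^2_\vartheta\oplus\vartheta H^2$, the involution $J$ preserves the middle summand and interchanges the other two. Thus $JP_-J$ is the orthogonal projection onto $\vartheta H^2$, and
\begin{equation}\label{proj}
u-P_-u-JP_-Ju\in K^2_\vartheta,\qquad u\in L^2.
\end{equation}

\subsection{A mean value property.}

\begin{lemma}\label{mean}
Let $a\in H^r_0$ for some $r>0$, and let $\Re a\in L^1$. Assume that either
\begin{itemize}
\item[(i)] $t\,m(|a|>t)\to0$ as $t\to\infty$, or
\item[(ii)] $|a|/\log(2+|a|)\in L^1$.
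\end{itemize}
Then $\int\Re a\,dm=0$.
\end{lemma}

\begin{proof}
For all $w\in\C$ we have
\[
\log|1+w|\leq \one_{\{|w|\leq1\}}\Re w+\log(1+|w|^2).
\]
Indeed, for $|w|\leq 1$ the left side is at most $\Re w+|w|^2/2$, and for $|w|>1$ we have $|1+w|\leq1+|w|^2$. Jensen's inequality gives $\int\log|1\pm a/t|\,dm\geq0$ for $t>0$, and therefore
\[
\Big|\int_{\{|a|\leq t\}}\Re a\,dm\Big|\leq\omega(t):=t\int\log\Big(1+\frac{|a|^2}{t^2}\Big)dm.
\]
It remains to see that $\liminf_{t\to\infty}\omega(t)=0$. In case (i), dominated convergence gives
\[
\omega(t)=\int_0^\infty tx\,m(|a|>tx)\,\frac{2\,dx}{1+x^2}\to0.
\]
In case (ii) we use the estimate
\[
\int_2^\infty\log\Big(1+\frac{x^2}{t^2}\Big)\frac{dt}{\log t}\leq C\Big(1+\frac{x}{\log(2+x)}\Big),\qquad x\geq0.
\]
For $x>4$, it follows by splitting the integral at $t=\sqrt x$ and using $\int_0^\infty\log(1+x^2/t^2)\,dt=\pi x$. For $x\leq 4$ it is clear. Consequently $\int_2^\infty\omega(t)\frac{dt}{t\log t}$ is finite, whereas $\int_2^\infty\frac{dt}{t\log t}$ is not.
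\end{proof}

\subsection{Poles on the boundary spectrum.}

\begin{lemma}\label{poles}
Let $\zeta\in\sigma(\vartheta)$, let $k\geq1$ be an integer, and let $0<p<1/k$. Then $(z-\zeta)^{-k}$ lies in the $L^p$-closure $\M_p$ of $K^\infty_\vartheta$.
\end{lemma}

\begin{proof}
Let $p<1$ and $g\in K^\infty_\vartheta$. Take $\lambda_i$ as in (D), and pass to a subsequence so that $g(\lambda_i)$ has a limit $c$. With $\lambda=\lambda_i$, the first and third functions in \eqref{members} converge almost everywhere to $-\zeta/(z-\zeta)$ and $(g-c)/(z-\zeta)$. They are $O(|z-\lambda_i|^{-1})$ on $\T$, hence bounded in $L^q$ for $p<q<1$, so they converge in $L^p$. This proves the case $k=1$, and it shows that $g/(z-\zeta)\in\M_p$.

For $k\geq2$, write $1/p=1/q+1/r$ with $1/q>k-1$ and $1/r>1$. By induction there are $g_i\in K^\infty_\vartheta$ which tend to $(z-\zeta)^{1-k}$ in $L^q$. Since $1/(z-\zeta)\in L^r$, H\"older's inequality shows that the functions $g_i/(z-\zeta)\in\M_p$ tend to $(z-\zeta)^{-k}$ in $L^p$.
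\end{proof}

\section{Proofs of main results.}

We begin by reducing the principle to the other two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
By Smirnov's theorem, $X\cap K^p_\vartheta$ equals $Y:=X\cap K^\infty_\vartheta$ for every $p$. By \eqref{members} with $\lambda=0$, we have $S^*Y\subseteq Y$ and $S^*\vartheta\in K^\infty_\vartheta$. So the hypothesis of Theorem \ref{large} holds with $s=p_0$ if $p_0<\infty$. If $p_0=\infty$ it holds with $s=2$, because every $L^2$-function that annihilates $Y$ then annihilates $S^*\vartheta$. This settles $1\leq p\leq\infty$. For $p<1$, the $L^p$-closure of $Y$ contains its $L^2$-closure $K^2_\vartheta$, and hence contains $K^p_\vartheta$ by Theorem \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $1/p+1/q=1$, and let $h\in L^q$ satisfy $\int \conj y h\,dm=0$ for all $y\in Y$. By the Hahn--Banach theorem, it suffices to prove that $\int\conj fh\,dm=0$ for all $f\in K^p_\vartheta$. Write $h_\pm=P_\pm h$.

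We first show that $\vartheta$ divides $h_+$. Let $y\in Y$. The function $P_-(\conj yh)-\conj yh_-$ lies in $\conj{H^{1/2}_0}$. For $k\geq1$, the coefficient of $z^{-k}$ in its extension to $|z|>1$ is
\[
\widehat{\conj yh}(-k)-\sum_{j=0}^{k-1}\conj{\widehat y(j)}\;\widehat h(j-k)=\int \conj{S^{*k}y}\;h\,dm=0.
\]
So $\conj yh_-=P_-(\conj yh)$, and therefore $\conj yh_+=P_+(\conj yh)$. The last function takes the value $\int\conj yh\,dm=0$ at the origin, whence $\conj yh_+\in H^{1/2}_0$. Now let $y$ tend to $S^*\vartheta$ in $L^s$, and put $1/r=1/s+2$. By H\"older's inequality, the closed subspace $H^r_0$ of $L^r$ contains
\[
\conj{S^*\vartheta}\,h_+=z\,(1-\conj{\vartheta(0)}\vartheta)\,\conj\vartheta h_+.
\]
As $1-\conj{\vartheta(0)}\vartheta$ is invertible in $H^\infty$, we get $\conj\vartheta h_+\in H^r$.

Now take $f\in K^p_\vartheta$ and set
\[
a=\conj fh_++f\,\conj{h_-}=z\,(Jf)(\conj\vartheta h_+)+f\,\conj{h_-}.
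\]
The second expression shows that $a\in H^{r'}_0$ for some $r'>0$. The first shows that $\Re a=\Re(\conj fh)\in L^1$ and $|a|\leq|f|\Psi$, where $\Psi=|h_+|+|h_-|$. We use (B) to check that Lemma \ref{mean} applies.
\begin{itemize}
\item If $p=\infty$, then $f$ is bounded, so (i) holds.
\item If $1<p<\infty$, then $a\in L^1$, so (ii) holds.
\item If $p=1$, then $e^{c\Psi}\in L^1$. At each point, either $|a|\leq e^{c\Psi}$, or else $\log(2+|a|)> c\Psi$ and $|a|/\log(2+|a|)\leq|f|/c$. So (ii) holds.
\end{itemize}
Thus $\Re\int\conj fh\,dm=0$. The same is true with $if$ in place of $f$, which finishes the proof.
\end{proof}

For Theorem \ref{small} we need some geometry. For $\alpha\in\T$, let
\[
\Gamma(\alpha)=\{\lambda\in\D:|\alpha-\lambda|<8(1-|\lambda|)\}.
\]
This region is convex and contains $0$. By the triangle inequality,
\begin{equation}\label{cone}
|z-\alpha|\leq9|z-\lambda|,\qquad z\in\T,\quad\lambda\in\Gamma(\alpha).
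\end{equation}
Let $G\subseteq\T$ be closed, with $m(G)>1/2$. Denote the components of $\T\setminus G$ by $Q_j$, oriented counterclockwise from $\alpha_j$ to $\beta_j$, and put $\ell_j=m(Q_j)$. Let $\gamma_j$ be the path that goes radially from $\alpha_j$ to $(1-\ell_j)\alpha_j$, follows the arc $(1-\ell_j)Q_j$, and returns radially to $\beta_j$. Its length is at most $9\ell_j$. Since $1+2\pi<8$, it lies in $\Gamma(\alpha_j)\cup\Gamma(\beta_j)$ except for its endpoints, and each of its points is within $8\ell_j$ of each point of the closed arc $\conj{Q_j}$.

\begin{lemma}\label{contour}
Let $0<p<1$ and $g\in H^p$. Assume that $|g|\leq t$ on $\Gamma(\alpha)$ for every $\alpha\in G$, and define
\[
g_j(z)=\frac1{2\pi i}\int_{\gamma_j}\frac{g(\lambda)}{z-\lambda}\,d\lambda,\qquad |z|\geq1,\quad z\neq\alpha_j,\beta_j.
\]
\begin{itemize}
\item[(a)] We have $P_-(g\one_G)=-\sum_jg_j$, with convergence in $L^p$.
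\item[(b)] If $g$ is bounded on $\bigcup_{\alpha\in Q_j}\Gamma(\alpha)$, then $g_j=P_-(g\one_{Q_j})$.
\item[(c)] If $\zeta\in\conj{Q_j}$, then $g_j=R_j+E_j$, where $R_j$ is a linear combination of the functions $(z-\zeta)^{-k}$ with $1\leq k<1/p$, and
\[
\int|E_j|^s\,dm\leq\frac{C\,t^s\ell_j}{s-p},\qquad p<s\leq s_0.
\]
Here $C$ and $s_0\in(p,1)$ depend only on $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $|z|>1$ and $0<r<1$. By Cauchy's theorem, the integral of $g(r\lambda)/(z-\lambda)$ over $\T$ is zero, and its integrals over $Q_j$ and $\gamma_j$ agree. Moreover, $|g(r\lambda)|\leq t$ on $G$ and on all the $\gamma_j$. Letting $r\to1$, we obtain the identities in (a) and (b) for $|z|>1$ by bounded convergence. By (A) with $w=1/z$,
\[
\Big\|P_-(g\one_G)+\sum_{j\leq k}g_j\Big\|_p\leq Ct\sum_{j>k}\ell_j\to0,\qquad k\to\infty,
\]
which completes the proof of (a).

For (c), we drop the index $j$ from $\gamma_j,\ell_j,\alpha_j,\beta_j$. Let $n\geq1$ be the integer with $np<1\leq(n+1)p$, and fix $\delta\in(0,1)$ and $s_0>p$ with $(n+\delta)s_0<1$. Insert the identity
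\[
\frac1{z-\lambda}=\sum_{k=1}^n\frac{(\lambda-\zeta)^{k-1}}{(z-\zeta)^k}+\Big(\frac{\lambda-\zeta}{z-\zeta}\Big)^n\frac1{z-\lambda}
\]
into the definition of $g_j$. The sum produces $R_j$, and the last term produces $E_j$. Let $\rho=\rho(z)$ be the distance from $z\in\T$ to $\{\alpha,\beta,\zeta\}$. For $\lambda\in\gamma$ we have $|z-\lambda|\geq1-|\lambda|$, and also $|z-\lambda|\geq\rho/9$ by \eqref{cone}. Hence, for both $\eta=\delta$ and $\eta=1$,
\[
|E_j(z)|\leq t\Big(\frac{8\ell}{\rho}\Big)^n\Big(\frac9\rho\Big)^\eta\int_\gamma(1-|\lambda|)^{\eta-1}|d\lambda|\leq Ct\Big(\frac\ell\rho\Big)^{n+\eta}.
\]
We use $\eta=\delta$ where $\rho\leq\ell$, and $\eta=1$ elsewhere. Since $m(\rho<x)\leq Cx$, this yields
\[
\int|E_j|^s\,dm\leq Ct^s\ell\Big(\frac1{1-(n+\delta)s}+\frac1{(n+1)s-1}\Big),\qquad p<s\leq s_0.
\]
The first fraction is bounded on this range, and $(n+1)s-1\geq s-p$.
\end{proof}

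\begin{proof}[Proof of Theorem \ref{small}]
Let $\M$ be the $L^p$-closure of $K^2_\vartheta$. It is invariant under $J$. We write $u\equiv v$ when $u-v\in\M$. Fix $f\in K^p_\vartheta$ and put $g=Jf\in H^p$. We must prove that $f\equiv0$.

Let $U$ be the Poisson integral of $|f|^{p/2}=|g|^{p/2}\in L^2$, and let
\[
N(\alpha)=\sup_{\Gamma(\alpha)}U^{2/p},\qquad\alpha\in\T.
\]
By (C), $N\in L^p$, and $|f|,|g|\leq N(\alpha)$ on $\Gamma(\alpha)$. The set $\Omega_t=\{N>t\}$ is open, and $m(\Omega_t)\to0$ as $t\to\infty$. For large $t$, Lemma \ref{contour} therefore applies to both $f$ and $g$, with $G=\T\setminus\Omega_t$. Let $f_j$ and $g_j$ be the corresponding integrals. Apply \eqref{proj} to the bounded function $u=f\one_G$, for which $Ju=g\one_G$. Part (a) of the lemma gives $f\one_G\equiv-\sum_j(f_j+Jg_j)$, that is,
\begin{equation}\label{split}
f\equiv\sum_j\big(f\one_{Q_j}-f_j-Jg_j\big),
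\end{equation}
with convergence in $L^p$. We distinguish two kinds of arcs.

Suppose that $\conj{Q_j}$ does not meet $\sigma(\vartheta)$. Since $f$ continues analytically across $\T\setminus\sigma(\vartheta)$, it is bounded on an open arc containing $\conj{Q_j}$. By \eqref{cone}, the set $\bigcup_{\alpha\in Q_j}\Gamma(\alpha)$ stays at a positive distance from the rest of $\T$. So $U$ is bounded on this set, and so are $f$ and $g$. By part (b) and \eqref{proj}, the $j$th term of \eqref{split} belongs to $K^2_\vartheta$.

Let $I$ be the set of remaining indices. For $j\in I$, choose a point $\zeta\in\conj{Q_j}\cap\sigma(\vartheta)$, and use part (c) to write $f_j=R_j+E_j$ and $g_j=R'_j+E'_j$. By Lemma \ref{poles}, $R_j$ and $JR_j'$ belong to $\M$. The series $E=\sum_{j\in I}E_j$ and $E'=\sum_{j\in I}E'_j$ converge in $L^s$ for $p<s\leq s_0$, because $\|\cdot\|_s^s$ is subadditive. They therefore converge in $L^p$, and \eqref{split} becomes
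\begin{equation}\label{final}
f\equiv\sum_{j\in I}f\one_{Q_j}-E-JE'.
\end{equation}

It remains to make the right side small. Take $s=p+1/\log t$, which is at most $s_0$ for large $t$. Then $t^s=e\,t^p$, and part (c) gives
\[
\|E\|_s^s+\|E'\|_s^s\leq C\varepsilon(t),\qquad\text{where}\quad\varepsilon(t)=t^p\,m(\Omega_t)\log t.
\]
Since $N\in L^p$, we have
\[
\int_2^\infty\varepsilon(t)\,\frac{dt}{t\log t}=\int_2^\infty t^{p-1}m(\Omega_t)\,dt<\infty,
\]
so $\varepsilon(t)\to0$ along some sequence $t\to\infty$. As soon as $C\varepsilon(t)\leq1$, we have $\|E\|_p\leq\|E\|_s\leq C\varepsilon(t)$, because $p<s<1$, and the same holds for $E'$. Finally, $\int_{\Omega_t}|f|^p\,dm\to0$. The right side of \eqref{final} thus tends to zero in $L^p$ along this sequence. Since $\M$ is closed, $f\in\M$.
\end{proof}

\end{document}
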